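\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{{\rm E}}
\newcommand{\p}{{\rm P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}

\title{On the capacity region of binary-input symmetric-output\\ broadcast channels with nearly equal receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

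\begin{document}
\maketitle

\begin{abstract}
We determine the capacity region of an open set of binary-input symmetric-output broadcast channels for which superposition coding is not optimal. The set contains pairs of finite-output channels that have equal capacities and are not more capable comparable. For such pairs Geng, Nair, Shamai and Wang showed that Marton's inner bound differs from the Nair--El Gamal outer bound. We prove that on our set the inner bound is exact. The receivers must be close to a common channel with a Gaussian component, and their difference must be non-degenerate. The converse uses a concavity property of mutual information that holds for every block length and every input law. We derive it from the log-concavity of the channel output given two samples from the posterior.
\end{abstract}

\section{Introduction}

The broadcast channel of Cover \cite{cov72} models a sender who has a separate message for each of two receivers.

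{\em Definition:} A {\em broadcast channel} is a memoryless channel with input $X$ and outputs $Y$ and $Z$. A code of length $n$ and rates $(R_1,R_2)$ maps independent uniform messages $M_1,M_2$, of $nR_1$ and $nR_2$ nats, to an input $X^n$. It estimates $M_1$ from $Y^n$ and $M_2$ from $Z^n$. The {\em capacity region} is the closure of the set of rate pairs that have codes with error probability tending to zero.

For binary inputs, the capacity region is known when one receiver dominates the other in one of several senses \cite{elg79,nai10,kne16}. Superposition coding is then optimal, and the sum capacity is the larger of the two single-user capacities. Geng, Nair, Shamai and Wang \cite{gnsw10} examined what happens without a dominant receiver, for binary-input symmetric-output (BISO) channels. They showed that if two BISO channels of equal capacity are not more capable comparable, then Marton's inner bound \cite{mar79} is strictly larger than time-division and strictly smaller than the Nair--El Gamal outer bound \cite{nae07}. This left the capacity region of every such pair open.

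Marton's bound for binary inputs is now known to reduce to randomized time-division \cite{gjnw13,agn19}. It is optimal for certain products \cite{ggny14} and sums \cite{gln26} of channels, the latter by the auxiliary receiver method of Gohari and Nair \cite{gon22}. Huang, Liu and Liu \cite{hll26} recently showed that it is not optimal in general, starting from a ternary-input example. In the binary case, Nair \cite{nai20} showed that products of optimizers satisfy the local optimality conditions for two letters, but the global question is open. To our knowledge, the sum capacity has not been determined for any binary-input channel on which it exceeds both single-user capacities.

This paper determines the whole capacity region for an open set of such channels. It does not settle all BISO channels, since the two receivers must be close to each other.

\subsection{Summary of selected results}
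\begin{itemize}
\item Let two BISO receivers be close to a common channel with a Gaussian component, and let their difference be regular (Definition \ref{def:reg}). Then randomized time-division achieves the capacity region. (Theorem \ref{th:main})
\item The regularity needed for the sum capacity holds for a dense set of differences. So does the regularity needed for the whole region, if the common channel is noiseless with some positive probability. (Lemma \ref{le:generic})
\item There are finite-output pairs in the class isolated in \cite{gnsw10} whose capacity region is Marton's region and is strictly smaller than the outer bound. The equality with Marton's region survives all small changes of the transition probabilities within the BISO class. (Corollary \ref{cor:finite})
\item Along suitable paths of channels, $I(X^n;J^n)$ is concave for every $n$ and every law of $X^n$. The channels on the path need not be ordered. (Theorem \ref{th:concave}, Lemma \ref{le:key})
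\end{itemize}

\subsection{Preliminaries}

Logarithms are natural, $\bar x=1-x$, $h$ is the binary entropy function, and $*$ is binary convolution.

\begin{definition}
A {\em BISO channel} $K$ is a binary symmetric channel (BSC) whose crossover probability $q\in[0,\frac12]$ is random, independent of the input, and known to the receiver. Its {\em information curve} is
\[ I_K(p)=\E[h(p*q)-h(q)], \]
the mutual information when $\p(X=1)=p$. Its capacity is $C_K=I_K(\frac12)$.
\end{definition}

The channels of \cite{gnsw10} are those for which $q$ takes finitely many values. The Gaussian channel $v=\sigma s+\sqrt{\sigma}N$, with $s=(-1)^X$, standard normal noise $N$ and signal-to-noise ratio (SNR) $\sigma$, is also BISO. For a pair of receivers we write $\Delta=I_Y-I_Z$.

\begin{definition}
A BISO channel $J$ is a {\em base} if, with positive probability, it acts as a Gaussian channel whose SNR is uniform on some interval $[\sigma_-,\sigma_+]\subset(0,\infty)$. Otherwise it acts as an arbitrary BISO channel. The receiver knows the state and the SNR.
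\end{definition}

Every fading Gaussian channel whose SNR has a density that is bounded below on some interval is a base. Every BISO channel is a limit of bases.

Let $\cE$ be the space of $C^2$ functions on $[0,1]$ with $\phi(p)=\phi(\bar p)$ and $\phi(0)=0$, normed by $\|\phi\|=\max|\phi''|$. The curve of BSC$(q)$ has norm $O(1/q)$ and depends continuously on $q>0$. Hence if $\E[1/q]<\infty$, then $I_K\in\cE$, and $I_K$ is a limit in $\cE$ of curves of finite-output channels with positive transition probabilities. This covers Gaussian channels with bounded SNR.

\begin{definition}\label{def:reg}
A function $d$ is {\em crossing} if
\[ \max d>\max\{0,d(\tfrac12)\}\quad\text{and}\quad \max(-d)>\max\{0,-d(\tfrac12)\}. \]
Fix a base $J$. A crossing $d\in\cE$ is {\em regular at} $t\ge0$ if every maximizer of $d-tI_J$, and every maximizer of $-d-tI_J$, is non-degenerate. In $(0,1)$ this means that the second derivative is negative. At an endpoint it means that the inward derivative is negative, possibly $-\infty$. We call $d$ {\em regular} if it is regular at every $t\ge 0$.
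\end{definition}

If $\Delta$ is not crossing, one receiver is more capable or essentially less noisy than the other, and the capacity region is known \cite{elg79,nai10}. If $C_Y=C_Z$, then $\Delta$ is crossing exactly when the receivers are not more capable comparable.

\section{Main}

\subsection{The capacity region for nearly equal receivers}

Let $W\to X\to(Y,Z)$ with $W$ finite, and assign each value of $W$ to one receiver. Let $r_1$ be the sum of $\p(W=w)I(X;Y|W=w)$ over the values assigned to $Y$, and define $r_2$ likewise for $Z$. The {\em randomized time-division region} (RTD) is the closed convex hull of the nonnegative pairs with
\[ R_1\le I(W;Y)+r_1,\quad R_2\le I(W;Z)+r_2,\quad R_1+R_2\le\min\{I(W;Y),I(W;Z)\}+r_1+r_2 . \]
It is contained in Marton's region \cite{mar79,gnsw10}, so it is achievable.

\begin{lemma}\label{le:rtd}
For BISO receivers and $\mu\ge1$, the maximum of $\mu R_1+R_2$ over RTD is at least
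\begin{equation}\label{eq:S}
S(\mu)=\min_{0\le\la\le1}\Big\{(\mu-\la)C_Y+\la C_Z+\max\Big[\la\max_p\Delta,\ \max_p\big(\bl I_Z-(\mu-\la)I_Y\big)\Big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $R_1=I(W;Y)+r_1$ and make the sum-rate constraint tight. Then
\begin{equation}\label{eq:corner}
\mu R_1+R_2=\min_{0\le\la\le1}\big\{(\mu-\la)I(W;Y)+\la I(W;Z)+\mu r_1+r_2\big\}.
\end{equation}
If $R_2\ge0$, this pair is in RTD. Otherwise \eqref{eq:corner} is at most $\mu C_Y$, which RTD also attains.

Let $W$ consist of a random number $p$, an assignment and a fair bit, with $\p(X=1|W)$ equal to $p$ or $\bar p$ according to the bit. The braces in \eqref{eq:corner} then equal $(\mu-\la)C_Y+\la C_Z$ plus an average. The quantity averaged is $\la\Delta(p)$ on values assigned to $Y$ and $\bl I_Z(p)-(\mu-\la)I_Y(p)$ on values assigned to $Z$. This is affine both in $\la$ and in the law of $W$, so the minimax theorem gives \eqref{eq:S}.
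\end{proof}

Suppose $\Delta$ is crossing, with $a=\max\Delta$ and $b=\max(-\Delta)$. For $\mu=1$ the minimum in \eqref{eq:S} is at $\la=b/(a+b)$, and
\begin{equation}\label{eq:sum}
S(1)=\frac{aC_Y+bC_Z+ab}{a+b}>\max\{C_Y,C_Z\}.
\end{equation}

\begin{theorem}\label{th:main}
Let $J$ be a base, and let $y,z\in\cE$ be such that $d=y-z$ is regular. There is $\eta>0$ with the following property. Suppose $0<\eps\le\eta$ and the BISO channels $Y,Z$ satisfy
\[ I_Y=(1-\eps)I_J+\eps\tilde y,\qquad I_Z=(1-\eps)I_J+\eps\tilde z,\qquad \|\tilde y-y\|\le\eta,\quad\|\tilde z-z\|\le\eta, \]
with $\tilde y,\tilde z\in\cE$. Then the capacity region equals RTD, and hence Marton's region. Its support function is given by \eqref{eq:S} and by the same formula with the receivers exchanged.

If $d$ is only assumed to be regular at $t=0$, then under the same conditions the sum capacity is \eqref{eq:sum}.
\end{theorem}

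\begin{proof}
The tools are developed in Sections \ref{se:outer} and \ref{se:concave}, and the proof is completed in the Appendix.
\end{proof}

For example, let $Y_0,Z_0$ be finite-output BISO channels with positive transition probabilities, and suppose $I_{Y_0}-I_{Z_0}$ is regular. The theorem applies to receivers that see $J$ with probability $1-\eps$ and see $Y_0$, respectively $Z_0$, with probability $\eps$. Note also that only the curves of $Y$ and $Z$ enter the hypothesis. The receivers themselves need not have a Gaussian component.

\begin{lemma}\label{le:generic}
Among the crossing functions in $\cE$, those that are regular at $0$ are dense. If $J$ is noiseless with positive probability, the regular ones are dense.
\end{lemma}

\begin{proof}
Expanding $h$ around $\frac12$ gives $I_J=\sum_{j\ge1}c_j(1-(1-4p\bar p)^j)$ with every $c_j>0$. So for $0<p<\frac12$ the function $p\bar p$ has positive second derivative in the variable $x=I_J(p)$. Approximate $d$ by a polynomial in $\cE$ and add $\theta p\bar p$. By Sard's theorem, for almost every $\theta$ the second derivative of the result with respect to $x$ has only simple zeros. A simple zero cannot be a local maximizer of $\pm d-tx$. The point $p=\frac12$ is not a maximizer, because $d$ is crossing. Hence all interior maximizers are non-degenerate.

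The endpoints are not maximizers when $t=0$. If $J$ is sometimes noiseless, then $I_J'(0)=\infty$, so the endpoints are non-degenerate for every $t>0$.
\end{proof}

\subsection{An outer bound from a three-channel inequality}\label{se:outer}

For a law of $X^n$ and a channel $K$, write $\sI(K)=I(X^n;K^n)$. The next lemma is the standard argument for more capable channels \cite{kom77}.

\begin{lemma}\label{le:two}
For $\mu\ge1$ and any channels $L,K$, we have $\sI(L)-\mu\,\sI(K)\le n\max_p(I_L-\mu I_K)$.
\end{lemma}

\begin{proof}
Put $T_i=(L^{i-1},K_{i+1}^n)$. Replacing the outputs one at a time gives
\[ \sI(L)-\sI(K)=\sum_i\big[I(X_i;L_i|T_i)-I(X_i;K_i|T_i)\big]. \]
Also $\sI(K)=\sum_iI(X_i;K_i|K_{i+1}^n)\ge\sum_iI(X_i;K_i|T_i)$. Subtract $\mu-1$ times this inequality and bound each summand by the maximum.
\end{proof}

The following bound uses an auxiliary receiver $K$, as in \cite{gon22}. It leaves one $n$-letter inequality to be proved separately.

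\begin{lemma}\label{le:outer}
Let $\mu\ge1$ and $0\le\la\le1$. Let $K,L$ be channels with $I_K\le I_Z$ such that
\begin{equation}\label{eq:three}
\la\,\sI(K)+\bl\,\sI(Z)\le\sI(L)\qquad\text{for every $n$ and every law of $X^n$.}
\end{equation}
Then every pair in the capacity region satisfies
\[ \mu R_1+R_2\le(\mu-\la)C_Y+\la C_Z+\la\max_p(I_Y-I_K)+\max_p(I_L-\mu I_Y). \]
\end{lemma}

\begin{proof}
Fix a code, and write $\sI_j(K)=I(X^n;K^n|M_j)$. By Fano's inequality, up to $o(n)$ the quantities $nR_1$ and $nR_2$ are at most
\[ \rho_1=\sI(Y)-\sI_1(Y)\qquad\text{and}\qquad\rho_2=\sI(Z)-\sI_2(Z). \]
The messages are independent, so every channel $K'$ satisfies
\[ \sI(K')-\sI_2(K')=I(M_2;K'^n)\le I(M_2;K'^n|M_1)\le\sI_1(K'). \]
Taking $K'=Z$ gives $\rho_2\le\sI_1(Z)$. Taking $K'=K$ and using Lemma \ref{le:two} gives $\sI_2(Z)\ge\sI_2(K)\ge\sI(K)-\sI_1(K)$. Therefore
\[ \rho_1+\rho_2\le nC_Z+n\max_p(I_Y-I_K)+\sI_1(K)-\sI_1(Y). \]
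Multiply this by $\la$. Add $\bl$ times $\rho_2\le\sI_1(Z)$ and $\mu-\la$ times $\rho_1\le nC_Y-\sI_1(Y)$. The multi-letter terms that remain are
\[ \la\,\sI_1(K)+\bl\,\sI_1(Z)-\mu\,\sI_1(Y)\le\sI_1(L)-\mu\,\sI_1(Y)\le n\max_p(I_L-\mu I_Y), \]
by \eqref{eq:three} and Lemma \ref{le:two}, applied for each value of $M_1$.
\end{proof}

\begin{remark}
Inequalities among three channels do not in general follow from their one-letter versions; see \cite{nay17} for a related counterexample. The difficulty in the symmetric case is that, to match \eqref{eq:S}, inequality \eqref{eq:three} must be tight for i.i.d.\ inputs with some bias $p$ and also with bias $\bar p$. It must then be tight for every input built from these two by a code that all three channels can decode. A proof therefore has to be exact at several input laws at once.
\end{remark}

\subsection{Concavity along a path of channels}\label{se:concave}

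Let $\mmse_\sigma(p)$ be the minimum mean-square error in estimating $s$ from one use of the Gaussian channel with SNR $\sigma$. We use two known identities \cite{gsv05,pap09}. If $s\in\{\pm1\}^n$ is observed with SNRs $\sigma_1,\dots,\sigma_n$ and has posterior covariance matrix $C$, then the mutual information $I$ satisfies
\begin{equation}\label{eq:immse}
\frac{\partial I}{\partial\sigma_i}=\tfrac12\E\,C_{ii},\qquad\frac{\partial^2I}{\partial\sigma_i\partial\sigma_j}=-\tfrac12\E\,C_{ij}^2 .
\end{equation}

Fix a base $J$, and let $f_0$ be the constant density of the SNR in its Gaussian state. Let $\cG\subset\cE$ be the space of functions
\[ \phi=\int G(\sigma)\mmse_\sigma\,d\sigma,\qquad G\in C_c^\infty(\sigma_-,\sigma_+). \]
For $\phi\in\cG$ and small $\eps$, define the channel $J[\eps,\phi]$ as follows. Erase the output of $J$ with probability $\eps$, and then change the density of the SNR from $(1-\eps)f_0$ to $(1-\eps)f_0-2\eps G'$. By \eqref{eq:immse} and integration by parts, the curve of this channel is $(1-\eps)I_J+\eps\phi$. On a finite-dimensional subspace of $\cG$ we take $G$ to depend linearly on $\phi$.

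We call a nonempty set $\cP\subset[0,1]$ {\em $r$-separated} if its points are at least $r$ apart.

\begin{theorem}\label{th:concave}
Let $\cG_0$ be a bounded subset of a finite-dimensional subspace of $\cG$, and let $c,r>0$. There is $\eps_0>0$ with the following property. Suppose $\phi_0,\phi_1,\omega\in\cG_0$, and $\omega\ge c\,\dist(\cdot,\cP)^2$ for some $r$-separated set $\cP$. For $0<\eps\le\eps_0$ put
\[ J_\tau=J[\eps,\ \bar\tau\phi_0+\tau\phi_1+\tau\bar\tau\omega],\qquad0\le\tau\le1. \]
Then $\tau\mapsto\sI(J_\tau)$ is concave, for every $n$ and every law of $X^n$.
\end{theorem}

The proof rests on the next lemma. The matrix $(C_{ij}^2)$ is positive semidefinite, so the left side of \eqref{eq:key} is trivially at least $-n$. That bound would give only an approximate converse. We need an error term that vanishes on $\cP$.

\begin{lemma}\label{le:key}
Let $s\in\{\pm1\}^n$ have any law, and let $v_i=\sigma_is_i+\sqrt{\sigma_i}N_i$ with $\sigma_i\in[\sigma_-,\sigma_+]$. Let $C$ be the covariance matrix of $s$ given $v$, and let $\beta_i=\p(s_i=-1\,|\,v_{-i})$, where $v_{-i}$ omits $v_i$. For every $r$-separated $\cP$ and every $\delta\in[-1,1]^n$,
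\begin{equation}\label{eq:key}
\E\sum_{i\ne j}\delta_i\delta_jC_{ij}^2\ \ge\ -\kappa\sum_i\E\,\dist(\beta_i,\cP)^2,
\end{equation}
where $\kappa$ depends only on $\sigma_-$, $\sigma_+$ and $r$.
\end{lemma}

\begin{proof}
The constants $\kappa_1,\kappa_2$ below depend only on $\sigma_-,\sigma_+,r$.

\medskip
{\em Step 1: a second sample.} Put $\Gamma(v)=\log\sum_s\p(s)e^{v\cdot s}$. The posterior mean of $s$ is $m=\nabla\Gamma$, and $C=\nabla^2\Gamma$. Given $v$, draw $s'$ from the posterior, independently of $s$. (Such a sample is a replica in the sense of statistical physics \cite{nis01}.) Given $(s,s')$, the vector $v$ has density proportional to $e^{-\Psi}$, where
\[ \Psi(v)=\sum_i\frac{v_i^2}{2\sigma_i}-v\cdot(s+s')+\Gamma(v),\qquad A:=\nabla^2\Psi=\diag(1/\sigma_i)+C. \]
Write $\langle\cdot\rangle$ and $\Var$ for expectation and variance given $(s,s')$. Since $\Psi$ is strictly convex, the Brascamp--Lieb inequality \cite{brl76} states that for $C^1$ functions $g$,
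\begin{equation}\label{eq:bl}
\Var g\le\langle\nabla g^{T}A^{-1}\nabla g\rangle .
\end{equation}
Given $(v_{-i},s,s')$, the density of $v_i$ is that of $N(0,\sigma_i)$ times the exponential of a $3$-Lipschitz function. Hence
\begin{equation}\label{eq:mom}
\E\big[e^{4|v_i|}\,\big|\,v_{-i},s,s'\big]\le\kappa_1 .
\end{equation}
Let $t_i=1-2\beta_i$, a function of $v_{-i}$. By Bayes' rule $m_i=F(v_i,t_i)$, where
\[ F(x,t)=\frac{\sinh x+t\cosh x}{\cosh x+t\sinh x},\qquad\partial_xF=1-F^2,\qquad e^{-2|x|}\le\partial_tF\le e^{2|x|}\quad(|t|\le1). \]

{\em Step 2: $t_i$ is nearly determined by $(s,s')$.} Differentiating $m_i=F(v_i,t_i)$ gives
\[ \nabla t_i=(Ce_i-C_{ii}e_i)/\partial_tF, \]
where $e_i$ is the $i$th unit vector. Since $A\succeq C$, we have $CA^{-1}C\preceq C$. Also $\|A^{-1}\|\le\sigma_+$ and $C_{ii}\le1$. Therefore
\begin{equation}\label{eq:grad}
\nabla t_i^{T}A^{-1}\nabla t_i\le2(1+\sigma_+)e^{4|v_i|}.
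\end{equation}
Let $\cP'=\{1-2w:w\in\cP\}$. Define a $C^1$ function $\rho$ as follows. Between consecutive points $w<w'$ of $\cP'$, put $\rho(w+(w'-w)x)=w+(w'-w)(3x^2-2x^3)$. Beyond the extreme points let $\rho$ be constant. Then
\[ |\rho(t)-t|\le\dist(t,\cP'),\qquad|\rho'(t)|\le(3/r)\dist(t,\cP'). \]
Now $\Var t_i\le2\Var\rho(t_i)+2\langle(t_i-\rho(t_i))^2\rangle$. Apply \eqref{eq:bl} to $\rho(t_i)$, and then use \eqref{eq:grad} and \eqref{eq:mom}. This gives
\[ \Var t_i\le\kappa_2\langle\dist(\beta_i,\cP)^2\rangle. \]
Put $\xi_i=F(v_i,t_i)-F(v_i,\langle t_i\rangle)$. Then $|\xi_i|\le e^{2|v_i|}|t_i-\langle t_i\rangle|$, so by \eqref{eq:mom},
\begin{equation}\label{eq:xi}
\langle\xi_i^2\rangle\le\kappa_1\kappa_2\langle\dist(\beta_i,\cP)^2\rangle .
\end{equation}

{\em Step 3: integration by parts.} Keep $(s,s')$ fixed. The Jacobian of $\xi$ is the symmetric matrix
\[ B=C-\diag\big(1-F(v_i,\langle t_i\rangle)^2\big). \]
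It agrees with $C$ off the diagonal, and $|B_{ii}|\le2|\xi_i|$. The matrix $R=A-B$ is diagonal, with entries in $[0,1+1/\sigma_-]$.

For a vector field $\zeta$ let $D\zeta=\nabla\cdot\zeta-\zeta\cdot\nabla\Psi$. All the fields below are bounded with bounded derivatives, and $e^{-\Psi}$ has Gaussian tails. So $\langle g\,D\zeta\rangle=-\langle\zeta\cdot\nabla g\rangle$, and in particular $\langle D\zeta\rangle=0$. Take $g=D\zeta$, use $\partial_iD\zeta=D(\partial_i\zeta)-(A\zeta)_i$, and integrate by parts once more. The result is the Bochner-type identity
\[ \langle(D\zeta)^2\rangle=\Big\langle\sum_{i,j}\partial_j\zeta_i\,\partial_i\zeta_j\Big\rangle+\langle\zeta^TA\zeta\rangle . \]
With $\zeta_i=\delta_i\xi_i$, this reads
\begin{equation}\label{eq:boch}
\Big\langle\sum_{i,j}\delta_i\delta_jB_{ij}^2\Big\rangle=\langle(D\zeta)^2\rangle-\langle\zeta^TA\zeta\rangle .
\end{equation}
Now let $g=\frac12\sum_i\delta_i\xi_i^2$, so that $\nabla g=B\zeta$. Expand $\langle(D\zeta+g-\langle g\rangle)^2\rangle\ge0$ and apply \eqref{eq:bl} to $g$. Using $B=A-R$, we obtain
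\[ \langle(D\zeta)^2\rangle\ge2\langle\zeta^TB\zeta\rangle-\langle\zeta^TBA^{-1}B\zeta\rangle=\langle\zeta^TA\zeta\rangle-\langle\zeta^TRA^{-1}R\zeta\rangle . \]
The terms $\langle\zeta^TA\zeta\rangle$ cancel in \eqref{eq:boch}. Removing the diagonal terms from its left side leaves
\[ \Big\langle\sum_{i\ne j}\delta_i\delta_jC_{ij}^2\Big\rangle\ge-\big[\sigma_+(1+1/\sigma_-)^2+4\big]\sum_i\langle\xi_i^2\rangle . \]
Insert \eqref{eq:xi} and average over $(s,s')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:concave}]
Let $G_\tau$ correspond to $\bar\tau\phi_0+\tau\phi_1+\tau\bar\tau\omega$. The SNR density of $J_\tau$ is $f_\tau=(1-\eps)f_0-2\eps G_\tau'$, which is at least $f_0/2$ for small $\eps$. Dots denote derivatives in $\tau$.

The quantity $\sI(J_\tau)$ is multilinear in the laws of the $n$ channel states. So its second derivative is a sum of terms involving one coordinate and terms involving two.

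Let $\beta_i$ be the probability that $X_i=1$ given all states and outputs except the $i$th. Since $\int\ddot f_\tau=0$, the one-coordinate term for $i$ is $-2\eps\,\E\,\omega(\beta_i)$.

The term for $i\ne j$ integrates the mutual information against $\dot f_\tau(\sigma_i)\dot f_\tau(\sigma_j)$. Integrate by parts in both variables and use \eqref{eq:immse}. The result is $-2\eps^2\,\E[\delta_i\delta_jC_{ij}^2]$, where $\delta_i=\dot G_\tau(\sigma_i)/f_\tau(\sigma_i)$ if coordinate $i$ is in the Gaussian state, and $\delta_i=0$ otherwise. Thus
\[ \frac{d^2}{d\tau^2}\sI(J_\tau)=-2\eps\sum_i\E\,\omega(\beta_i)-2\eps^2\,\E\sum_{i\ne j}\delta_i\delta_jC_{ij}^2 . \]
We have $|\delta_i|\le\delta_*$ for a constant $\delta_*$ depending only on $\cG_0$ and $f_0$. Condition on all the states and on the outputs of the non-Gaussian coordinates. This only changes the prior of the Gaussian coordinates, so Lemma \ref{le:key} applies to them. Hence
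\[ \frac{d^2}{d\tau^2}\sI(J_\tau)\le-2\eps\,(c-\eps\kappa\delta_*^2)\sum_i\E\,\dist(\beta_i,\cP)^2, \]
which is nonpositive for small $\eps$.
\end{proof}

Theorem \ref{th:concave} concerns Gaussian perturbations only. The next lemma lets us approximate arbitrary curves by them without losing tangency.

\begin{lemma}\label{le:approx}
\begin{itemize}
\item[$(i)$] $\cG$ is dense in $\cE$.
\item[$(ii)$] Let $\phi_k\to\phi$ in $\cE$, and let $\theta>0$. Let $\cP_k$ be finite sets, symmetric about $\frac12$ and containing $0$, whose points converge to distinct limits other than $\frac12$. Then there are $\hat\phi_k$, in a bounded subset of a finite-dimensional subspace of $\cG$, with $|\hat\phi_k-\phi_k|\le\theta\,\dist(\cdot,\cP_k)^2$ for all large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Comparison of inner and outer bounds for finite output alphabets}

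\begin{corollary}\label{cor:finite}
There are BISO channels $Y,Z$ with finite output alphabets and equal capacity $C_0$, not more capable comparable, whose capacity region is RTD. Their sum capacity is $C_0+ab/(a+b)$, with $a,b$ as in \eqref{eq:sum}, and the Nair--El Gamal outer bound is strictly larger than their capacity region. RTD is also the capacity region of every sufficiently close pair of BISO channels on the same alphabets.
\end{corollary}

\begin{proof}
Let $J$ be the Gaussian channel with SNR uniform on $[1,2]$, so that $I_J\in\cE$. Put
\[ d=Q(I_J/C_J),\qquad Q(x)=x^2(1-x)(1-2x). \]
Then $d(\frac12)=0$ and $d$ takes both signs, so $d$ is crossing. The zeros of $Q''=2-18x+24x^2$ are simple, so interior maximizers of $\pm d-tI_J$ are non-degenerate, as in Lemma \ref{le:generic}. The endpoints can be maximizers only for $t>0$, and they are then non-degenerate because $Q'(0)=0$. Hence $d$ is regular. Let $\eta$ be given by Theorem \ref{th:main} for $y=d$ and $z=0$.

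Let $\theta>0$ be small. Choose $\phi\in\cG$ with $\|\phi-d\|\le\theta$, and then $\eps\le\eta$ so small that $J[\eps,\phi]$ exists. Replace $J[\eps,\phi]$ and $J[\eps,0]$ by finite-output channels with positive transition probabilities whose curves are within $\eps\theta$ of theirs. The two capacities differ by $O(\eps\theta)$. Make them equal by adding erasures to the better channel.

The resulting pair has $\|\tilde y-d\|=O(\theta)$ and $\|\tilde z\|=O(\theta)$. For small $\theta$ it is crossing and lies strictly inside the range of Theorem \ref{th:main}. Nearby pairs do too, since the curves depend continuously on positive transition probabilities. Finally, Theorem 3 of \cite{gnsw10} states that Marton's region is strictly smaller than the outer bound for BISO channels of equal capacity that are not more capable comparable.
\end{proof}

\section{Conclusion}

On an open set of BISO broadcast channels with no dominant receiver, the capacity region is Marton's region. On this set, the gap found in \cite{gnsw10} is entirely due to the outer bound. The converse reduces to one inequality among three point-to-point channels, and that inequality follows from the log-concavity of the output given two posterior samples.

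The general problem remains open. Our neighbourhood size $\eta$ is not explicit, and we make no claim about the numerical example in \cite{gnsw10} or about the binary skew-symmetric channel. Gaussian noise enters through \eqref{eq:immse} and Lemma \ref{le:key}. A version of that lemma for binary noise would be a natural next step.

\begin{thebibliography}{99}
\small
\bibitem{agn19} V. Anantharam, A. Gohari and C. Nair, On the evaluation of Marton's inner bound for two-receiver broadcast channels, {\em IEEE Trans. Inf. Theory} 65 (2019).
\bibitem{brl76} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, {\em J. Funct. Anal.} 22 (1976).
\bibitem{cov72} T. M. Cover, Broadcast channels, {\em IEEE Trans. Inf. Theory} 18 (1972).
\bibitem{elg79} A. El Gamal, The capacity of a class of broadcast channels, {\em IEEE Trans. Inf. Theory} 25 (1979).
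\bibitem{ggny14} Y. Geng, A. Gohari, C. Nair and Y. Yu, On Marton's inner bound and its optimality for classes of product broadcast channels, {\em IEEE Trans. Inf. Theory} 60 (2014); arXiv:1105.5438.
\bibitem{gjnw13} Y. Geng, V. Jog, C. Nair and Z. V. Wang, An information inequality and evaluation of Marton's inner bound for binary input broadcast channels, {\em IEEE Trans. Inf. Theory} 59 (2013).
\bibitem{gnsw10} Y. Geng, C. Nair, S. Shamai and Z. V. Wang, On broadcast channels with binary inputs and symmetric outputs, arXiv:1001.2062 (2010).
\bibitem{gln26} A. Gohari, Y. Liu and C. Nair, The capacity region for classes of sum-broadcast channels, arXiv:2606.12839 (2026).
\bibitem{gon22} A. Gohari and C. Nair, Outer bounds for multiuser settings: the auxiliary receiver approach, {\em IEEE Trans. Inf. Theory} 68 (2022).
\bibitem{gsv05} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, {\em IEEE Trans. Inf. Theory} 51 (2005).
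\bibitem{hll26} M. Huang, Y. Liu and Y. Liu, Sub-optimality of Marton's inner bound for the two-receiver broadcast channel, arXiv:2608.19869 (2026).
\bibitem{kne16} H. Kim, B. Nachman and A. El Gamal, Superposition coding is almost always optimal for the Poisson broadcast channel, arXiv:1508.04228 (2015).
\bibitem{kom77} J. K\"orner and K. Marton, Comparison of two noisy channels, in {\em Topics in Information Theory}, North-Holland, 1977.
\bibitem{mar79} K. Marton, A coding theorem for the discrete memoryless broadcast channel, {\em IEEE Trans. Inf. Theory} 25 (1979).
\bibitem{nai10} C. Nair, Capacity regions of two new classes of two-receiver broadcast channels, {\em IEEE Trans. Inf. Theory} 56 (2010); arXiv:0901.0595.
\bibitem{nai20} C. Nair, On Marton's achievable region: local tensorization for product channels with a binary component, 2020.
\bibitem{nae07} C. Nair and A. El Gamal, An outer bound to the capacity region of the broadcast channel, {\em IEEE Trans. Inf. Theory} 53 (2007).
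\bibitem{nay17} C. Nair and M. Yazdanpanah, Sub-optimality of superposition coding region for three receiver broadcast channel with two degraded message sets, {\em Proc. IEEE ISIT}, 2017.
\bibitem{nis01} H. Nishimori, {\em Statistical Physics of Spin Glasses and Information Processing}, Oxford University Press, 2001.
\bibitem{pap09} M. Payar\'o and D. P. Palomar, Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels, {\em IEEE Trans. Inf. Theory} 55 (2009).
\end{thebibliography}

\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Proof to Lemma \ref{le:approx}}

\begin{proof}
$(i)$ Use the variable $t=1-2p$, and let $\varphi_\sigma$ be the density of $N(0,\sigma)$. The output $v$ has density $e^{-\sigma/2}\varphi_\sigma(v)(\cosh v+t\sinh v)$. The posterior variance of $s$ is $(1-t^2)/(\cosh v+t\sinh v)^2$. Symmetrizing in $v$ gives
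\[ \mmse_\sigma=e^{-\sigma/2}\int\varphi_\sigma(v)\,g_v\,dv,\qquad g_v(t)=\frac1{\cosh v}\cdot\frac{1-t^2}{1-t^2\tanh^2v}. \]
The map $v\mapsto g_v$ is even and continuous into $\cE$, and $\|g_v\|$ grows at most exponentially in $|v|$.

Let $\Lambda$ be a continuous linear functional on $\cE$ that vanishes on $\cG$. Then $\int e^{-v^2/2\sigma}\Lambda(g_v)\,dv=0$ for all $\sigma$ in an interval. In the variable $v^2$ this integral is a Laplace transform, so $\Lambda(g_v)=0$ for all $v$. Expanding in powers of $\tanh^2v$ shows that $\Lambda$ vanishes on $(1-t^2)t^{2j}$ for every $j\ge0$. These polynomials span a dense subspace of $\cE$. Hence $\Lambda=0$, and $\cG$ is dense by the Hahn--Banach theorem.

$(ii)$ Let $T_k$ map $\psi\in\cE$ to the vector consisting of $\psi'(0)$ and of $\psi(w),\psi'(w)$ for $w\in\cP_k\cap(0,\frac12)$. Let $T$ be the same map for the limit set. It is onto, so by $(i)$ it is bijective on some finite-dimensional $\cG_1\subset\cG$. For large $k$, the restriction of $T_k$ to $\cG_1$ has an inverse $U_k$, bounded uniformly in $k$.

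Choose $\psi\in\cG$ with $\|\psi-\phi\|\le\theta'$, and put $\hat\phi_k=\psi+U_kT_k(\phi_k-\psi)$. The function $\hat\phi_k-\phi_k$ and its derivative vanish on $\cP_k$, and its norm is $O(\theta')$ for large $k$. For small $\theta'$, Taylor's theorem gives the claim.
\end{proof}

\subsection{Proof to Theorem \ref{th:main}}

\begin{proof}
Suppose the theorem is false. Then there are $\eps_k\to0$ and channels $Y,Z$, depending on $k$, with $\tilde y=y_k\to y$ and $\tilde z=z_k\to z$, for which some achievable weighted sum rate exceeds the value in Lemma \ref{le:rtd}. The hypotheses are symmetric in the receivers. So we may assume that $\mu_kR_1+R_2>S(\mu_k)$ for an achievable pair and some $\mu_k\ge1$. For the statement about the sum capacity, $\mu_k=1$.

We will construct channels for which Lemma \ref{le:outer} gives exactly $S(\mu_k)$. Throughout, $k$ is large.

\medskip
{\em Step 1: the multiplier.} Put $d_k=y_k-z_k$ and $a_k=\max d_k$. Then $\Delta=\eps_kd_k$ and $a_k\to\max d>0$. Let $\la_k$ be the smallest minimizer in \eqref{eq:S}.

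At $\la_k$, the second entry of the outer maximum in \eqref{eq:S} is at least the first. Otherwise $\la_k>0$, and near $\la_k$ the braces would equal $\mu_kC_Y+\la(\max\Delta-\Delta(\frac12))$. This is nondecreasing in $\la$, so $\la_k$ would not be the smallest minimizer.

If $\la_k=0$, Lemma \ref{le:outer} with $K=L=Z$ gives the bound $S(\mu_k)$, a contradiction. So $\la_k>0$. The second entry is then positive, which forces $\la_k<1$. Define
\[ t_k=\frac{\mu_k-1}{\eps_k\bl_k},\qquad e_k=-d_k-t_kI_Y,\qquad b_k=\max e_k. \]
Then $\bl_kI_Z-(\mu_k-\la_k)I_Y=\eps_k\bl_ke_k$. Hence
\begin{equation}\label{eq:tie}
\bl_kb_k\ge\la_ka_k>0,\qquad S(\mu_k)=(\mu_k-\la_k)C_Y+\la_kC_Z+\eps_k\bl_kb_k .
\end{equation}
The numbers $b_k$ are bounded, so $\bl_k$ is bounded away from $0$.

There is a constant $\ell$ with $|d_k|\le\ell p\bar p$, and $I_Y$ is at least a fixed positive multiple of $p\bar p$. Since $b_k>0$, it follows that $t_k$ is bounded. Pass to a subsequence with $t_k\to t$. Then $e_k$ converges to $e=-d-tI_J$ uniformly on $[0,1]$, and in $C^2$ on compact subsets of $(0,1)$. For the sum capacity $t=0$, and regularity is used only at this limit $t$.

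\medskip
{\em Step 2: the points of tangency.} By regularity, $d$ and $e$ have finitely many maximizers. None of them is $\frac12$, because $d$ is crossing. The two sets are disjoint, because $d>0$ at the maximizers of $d$ and $d\le0$ at those of $e$. Near each interior maximizer of $d$ or $e$, the function $d_k$ or $e_k$ has a unique local maximizer. Let $\cP_k$ consist of these points together with $0$ and $1$, and put
\[ \Pi_k(p)=\prod_{w\in\cP_k}(p-w)^2 . \]
The sets $\cP_k$ satisfy the hypothesis of Lemma \ref{le:approx}$(ii)$ and are $r$-separated for a fixed $r>0$. The functions $\Pi_k$ converge in $\cE$, and for a fixed $c_0>0$,
\[ c_0\dist(\cdot,\cP_k)^2\le\Pi_k\le\dist(\cdot,\cP_k)^2 . \]

For a small $p_0>0$ let $\chi(p)=\big(1-\min\{p,\bar p\}/p_0\big)_+^3$, so that $1-\chi\in\cE$. We claim that $p_0$ and $c>0$ can be fixed so that, on all of $[0,1]$,
\begin{align}
a_k(1-\chi)-d_k&\ge c\,\Pi_k,\label{eq:c1}\\
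\bl_k(b_k-e_k)-\la_ka_k\chi&\ge c\,\Pi_k.\label{eq:c2}
\end{align}

First let $0\le p\le p_0$. Here $1-\chi\ge p/p_0$ and $\Pi_k\le p$. The left side of \eqref{eq:c1} is at least $(a_k/p_0-\ell)p$, which suffices for small $p_0$. By \eqref{eq:tie}, the left side of \eqref{eq:c2} is at least $\bl_k[b_k(1-\chi)-e_k]$. There are two cases.
\begin{itemize}
\item If $\max e>0$, then $e_k\le\ell p$ gives the lower bound $\bl_k(b_k/p_0-\ell)p$. This suffices for small $p_0$.
\item If $\max e=0$, then $t>0$ and $0$ is a maximizer of $e$. Regularity gives $d'(0)+tI_J'(0)>0$. By concavity of $I_J$,
\[ -\frac{e_k(p)}{p}\ge\frac{d_k(p)}{p}+t_k(1-\eps_k)\frac{I_J(p_0)}{p_0}-O(\eps_k)\qquad(0<p\le p_0). \]
For small $p_0$ and large $k$ the right side is bounded below by a positive constant, which suffices.
\end{itemize}

Now fix $p_0$. On $[p_0,1-p_0]$ we have $\chi=0$. Near the maximizers of $d$ and $e$ respectively, \eqref{eq:c1} and \eqref{eq:c2} follow from Taylor's theorem, since the second derivatives are uniformly negative there. Elsewhere they follow from uniform convergence. Symmetry about $\frac12$ completes the proof of the claim.

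\medskip
{\em Step 3: the auxiliary channels.} Apply Lemma \ref{le:approx}$(ii)$ to three convergent sequences. It gives $\phi_0,\phi_1,\omega$, depending on $k$ but lying in a fixed bounded subset of a finite-dimensional subspace of $\cG$, that are within $\frac{c}{12}\Pi_k$ of
\[ y_k-a_k(1-\chi)+\tfrac c4\Pi_k,\qquad z_k+\tfrac c4\Pi_k,\qquad\tfrac c4\Pi_k, \]
respectively. Thus each of
\[ \phi_0-y_k+a_k(1-\chi),\qquad\phi_1-z_k,\qquad\omega \]
lies between $\frac c6\Pi_k$ and $\frac c3\Pi_k$. In particular Theorem \ref{th:concave} applies with $\eps=\eps_k$. Let $J_\tau$ be the resulting path, and put $K=J_0$ and $L=J_{\bl_k}$.

Since $\phi_1\ge z_k$, Lemma \ref{le:two} gives $\sI(Z)\le\sI(J_1)$. By concavity,
\[ \la_k\sI(K)+\bl_k\sI(Z)\le\la_k\sI(J_0)+\bl_k\sI(J_1)\le\sI(L), \]
which is \eqref{eq:three}. By \eqref{eq:c1} we have $\phi_0\le y_k-d_k=z_k$, so $I_K\le I_Z$. Also $y_k-\phi_0\le a_k$, so
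\[ \max_p(I_Y-I_K)\le\eps_ka_k . \]
Finally, by \eqref{eq:c2},
\begin{align*}
\frac{I_L-\mu_kI_Y}{\eps_k}&=\la_k\phi_0+\bl_k\phi_1+\la_k\bl_k\omega-y_k-\bl_kt_kI_Y\\
&\le\bl_ke_k-\la_ka_k(1-\chi)+\tfrac{2c}{3}\Pi_k\ \le\ \bl_kb_k-\la_ka_k .
\end{align*}
Lemma \ref{le:outer} now shows that every achievable pair satisfies
\[ \mu_kR_1+R_2\le(\mu_k-\la_k)C_Y+\la_kC_Z+\eps_k\bl_kb_k . \]
By \eqref{eq:tie} the right side is $S(\mu_k)$. This contradiction proves the theorem.
\end{proof}

\end{document}
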